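# The $d$-dimensional cow-path lower bound from the volume of a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bansal, Kuszmaul and Kuszmaul proved that a path in $\mathbb R^d$ that views the whole unit sphere has length $\Omega(d^{3/2}/\sqrt{\log d})$. Nazarov obtained the optimal order $d^{3/2}$ using chaining and a Gaussian correlation inequality. We give a short elementary proof that the length is at least $d^{3/2}/4$. The convex hull of the path contains the unit ball, and each step of the path adds at most the volume of a cone to the hull.

## 1. Introduction

A cow starts at the origin of $\mathbb R^d$ and walks until it meets an unknown hyperplane. Its path has *competitive ratio* $\alpha$ if it meets every hyperplane at distance $r\ge1$ from the origin within length $\alpha r$.

A point $p$ *views* a point $u$ of the unit sphere if $p$ lies on or beyond the tangent hyperplane at $u$, that is, if $\langle p,u\rangle\ge1$. A path *views the sphere* if every unit vector is viewed by some point of the path.

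**Theorem.** *For every $d\ge1$, a path in $\mathbb R^d$ that views the unit sphere has length*
$$L\ \ge\ \frac{2}{e^2}\,d^{3/2}\ >\ \frac14\,d^{3/2}.$$
*The same lower bound holds for the competitive ratio of every deterministic cow path in $\mathbb R^d$.*

This contains the main theorem of [2] and removes its logarithm. In the first statement the path may start anywhere.

### Previous results

Antoniadis, Hoeksma, Kisfaludi-Bak and Schewior [1] proved a lower bound of $2d$. They also gave an upper bound of $(2d)^{3/2}$, by touring the vertices of a cross-polytope. The order $d^{3/2}$ is therefore optimal.

Bansal, Kuszmaul and Kuszmaul [2] proved $L=\Omega(d^{3/2}/\sqrt{\log d})$. They use concentration of measure, a visibility lemma for short arcs and a union bound to show that a short viewing path must go far from the origin. They then apply this to $\lfloor d/2\rfloor$ nested projections and order the resulting exit times.

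The same bound follows from earlier work of Håstad, Linusson and Wästlund [4]. They showed that every curve of unit length lies between two parallel hyperplanes at distance $O(d^{-3/2}\sqrt{\log d})$.

Nazarov proved $L=\Omega(d^{3/2})$; his proof appears in the appendix of Ghomi and Wenk [3]. It projects out $d/2$ points of the path and decomposes the resulting arcs dyadically. It then bounds the Gaussian measure of an infinite intersection of slabs by Šidák's correlation inequality, and compares the result with the Gaussian measure of a small ball.

### What is new

The contribution is the proof. We reduce the theorem to a comparison of ordinary volumes, and obtain that comparison from one observation about chords (Lemma 1). The argument needs no probability, concentration or correlation inequality, or decomposition into scales. It gives the optimal order with an explicit constant. The only facts used without proof are:

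- Cavalieri's principle and the formula for the volume of a cone;
- the separation of a point from a compact convex set by a hyperplane.

Bounding the volume of a convex hull by the length of a curve is a classical problem. Tilli [5] proved inequalities of this kind for general connected sets in all dimensions. I claim no priority for the inequality in Lemma 2: as I recall, an estimate of this strength appears in [5], although I have not been able to compare the statements or proofs. We prove it from scratch below. To my knowledge, it has not previously been applied to the cow-path or sphere-inspection problem.

## 2. The proof

Write $\operatorname{vol}_k$ for $k$-dimensional volume. The *shadow* of a set along a nonzero vector $v$ is its orthogonal projection onto $v^\perp$. Convex sets are allowed to have empty interior.

**Lemma 1 (one step adds at most a cone).** *Let $d\ge2$, let $K\subset\mathbb R^d$ be compact and convex, and let $p\in K$ and $q\ne p$. If $S$ is the shadow of $K$ along $q-p$, then*
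$$\operatorname{vol}_d\operatorname{conv}(K\cup\{q\})\ \le\ \operatorname{vol}_dK+\frac{|q-p|}{d}\operatorname{vol}_{d-1}S .$$

*Proof.* Choose coordinates so that $p=0$ and $q$ is vertically above it. Let $\pi$ be the projection onto the horizontal hyperplane through $0$, so that $S=\pi K$. Put
$$K'=\operatorname{conv}(K\cup\{q\}),\qquad C=\operatorname{conv}(S\cup\{q\}).$$
The last term of the inequality is the volume of the cone $C$. Since $\pi q=0\in S$, the sets $K$, $C$ and $K'$ all have shadow $S$.

Fix a vertical line through $S$. It meets $K$ in an interval of heights $[a,b]$, and $C$ in an interval of heights $[0,c]$. Any point of $K'$ on this line has the form $z=(1-s)x+sq$ with $x\in K$ and $0\le s\le1$. The two points
$$(1-s)x\qquad\text{and}\qquad(1-s)\pi x+sq$$
lie on the same line, and their heights add up to the height of $z$. The first is in $K$, because $0\in K$, and the second is in $C$. So the height of $z$ lies in $[a,b+c]$.

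Thus, on every vertical line, the chord of $K'$ is no longer than the chords of $K$ and $C$ together. Integrating over $S$ proves the lemma. ∎

**Lemma 2.** *The convex hull of a polygonal path of length at most $L$ in $\mathbb R^d$ has volume at most $L^d/(d!)^2$.*

*Proof.* We use induction on $d$. For $d=1$ the hull is an interval of length at most $L$.

Let $d\ge2$, and let $p_0,\dots,p_n$ be the vertices, with consecutive vertices distinct. Let $t_i$ be the length of the path up to $p_i$, and put $K_i=\operatorname{conv}\{p_0,\dots,p_i\}$.

Projection commutes with taking convex hulls and does not increase length. Hence every shadow of $K_i$ is the hull of a polygonal path of length at most $t_i$ in dimension $d-1$. Lemma 1, with $p=p_i$ and $q=p_{i+1}$, and the induction hypothesis give
$$\operatorname{vol}_dK_{i+1}-\operatorname{vol}_dK_i\ \le\ \frac{t_{i+1}-t_i}{d}\cdot\frac{t_i^{\,d-1}}{((d-1)!)^2}.$$
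Sum over $i$. Since $K_0$ is a point and $t^{d-1}$ is increasing,
$$\operatorname{vol}_dK_n\ \le\ \frac{1}{d\,((d-1)!)^2}\int_0^Lt^{d-1}\,dt\ =\ \frac{L^d}{(d!)^2}.\qquad∎$$

**Proof of the Theorem.** We may assume $L<\infty$. Fix $0<\rho<1$ and cut the path into finitely many arcs of length at most $1-\rho$. Replacing each arc by its chord gives a polygonal path of length at most $L$. Let $K$ be its convex hull.

Every point of the original path is within $1-\rho$ of a vertex. So for every unit vector $u$, some vertex $p$ satisfies $\langle p,u\rangle\ge\rho$. Consequently no point of norm at most $\rho$ can be strictly separated from $K$ by a hyperplane, and $K$ contains the ball of radius $\rho$ about the origin.

This ball contains a cube of side $2\rho/\sqrt d$. By Lemma 2,
$$\left(\frac{2\rho}{\sqrt d}\right)^{d}\ \le\ \operatorname{vol}_dK\ \le\ \frac{L^d}{(d!)^2}\ \le\ \left(\frac{e^2L}{d^2}\right)^{d},$$
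where the last step uses $d^d/d!\le e^d$. Taking $d$-th roots and letting $\rho\to1$ gives $L\ge2e^{-2}d^{3/2}$.

Finally, suppose a cow path has competitive ratio $\alpha$. Its initial part of length $\alpha$ meets the hyperplane $\{x:\langle x,u\rangle=1\}$ for every unit vector $u$, and so views the sphere. Hence $\alpha\ge2e^{-2}d^{3/2}$. ∎

## 3. A remark on the constant

The cube was used only to avoid computing the volume of the ball. Using the exact volume $\omega_d=\pi^{d/2}/\Gamma(d/2+1)$ of the unit ball, the same proof and Stirling's formula give
$$L\ \ge\ \bigl((d!)^2\,\omega_d\bigr)^{1/d}=\Bigl(\sqrt{2\pi/e^3}+o(1)\Bigr)d^{3/2},\qquad\sqrt{2\pi/e^3}=0.559\ldots$$
For large $d$, the cross-polytope tour of [1], of length $(2d)^{3/2}$, is therefore within a factor $5.1$ of the shortest path that views the sphere.
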